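\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\nrd}{\mathrm{nrd}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\vs}[1]{\varsigma^{(#1)}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

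\begin{document}
\title[Exact growth of anticyclotomic $p$-adic $L$-functions]{Overconvergent quaternionic forms and the exact growth of anticyclotomic $p$-adic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
By evaluating an overconvergent quaternionic form at a Gross point, Kim attached an anticyclotomic distribution of order at most $h$ to a modular form of non-critical slope $h$. We prove the matching lower bound for every overconvergent $U_p$-eigenform, of any weight and slope, in characteristic $0$ or $p$. On every branch, the Gauss norms of the distribution are determined by those of the form up to a factor $r^{\pm C}$, with $C$ independent of the form. In particular the distribution is non-zero and has order exactly $h$. We also show that its Newton polygon is eventually periodic, and that the central $L$-values it interpolates in weight $k$ are non-zero once the conductor exceeds a constant multiple of $k$.
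\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
In \cite{kim}, Kim constructs a square root of the anticyclotomic $p$-adic $L$-function of a modular form of weight $k$ and slope $h<k-1$ from the value of an overconvergent quaternionic form at an explicit Gross point. His main theorem states that this distribution has order at most $h$ and interpolates central $L$-values up to a congruence. Such a construction makes sense for any overconvergent eigenform, but it only yields an upper bound. For a non-classical form there are no $L$-values to supply a lower bound, and a priori the distribution could vanish on the whole anticyclotomic line.

\begin{ques}\label{ques}
How large is the anticyclotomic $p$-adic $L$-function of an overconvergent eigenform, and where are its zeros?
\end{ques}

We show that it is as large as the form itself, uniformly in the form. This rests on two properties of the Gauss norm of radius $r$ on distributions. For each $j$, one fixed open subgroup of $\GL_2(\Z_p)$ moves every distribution by at most $r^j$ times its norm, for all weights and all $r$ near $1$. On the other hand, $\sm1101$ moves every distribution by exactly $r$ times its norm. So every overconvergent form is close to a \emph{non-constant} function on one \emph{fixed} finite set, and the equidistribution of Gross points is needed on that set only.

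\subsection{The setting}\label{subsec:setting}
Let $p$ be any prime, $N$ a positive integer prime to $p$, and $K$ an imaginary quadratic field of discriminant $-D_K$ prime to $N$. The prime $p$ may be split, inert or ramified in $K$. Write $N=N^+N^-$, where the primes dividing $N^+$ split in $K$ and those dividing $N^-$ are inert. As in \cite{kim}, assume that $N^-$ is a product of an odd number of distinct primes. Let $B$ be the definite quaternion algebra of discriminant $N^-$ and $R$ an Eichler order of level $N^+$. We fix an isomorphism $\mathbb{C}\simeq\Cp$.

Let $\cG=K^\times\widehat\Q^\times\backslash\widehat K^\times/\widehat{\cO}_K^{(p),\times}$ be the ring class group of conductor $p^\infty$. Fix a splitting $\cG=\Delta\times\Gamma$ with $\Delta$ finite and $\Gamma\simeq\Z_p$. Let $\cG_n\subset\cG$ be the image of $(\Z_p+p^n\cO_{K,p})^\times$. For large $n$ we have $\cG_n\subset\Gamma$ and $[\Gamma:\cG_n]=p^{n+d_0}$ with a constant $d_0\in\Z$.

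Let $E$ be a complete non-archimedean field of residue characteristic $p$, with valuation ring $\cO$. It may have characteristic $p$; otherwise we normalize $|p|=p^{-1}$. Let $\sD$ be the ring of series $F=\sum a_mX^m$ over $E$ which converge on the open unit disc, with the Gauss norms
\[
\|F\|_r=\max_m|a_m|r^m\qquad(0<r<1).
\]
This is the distribution algebra of $\Z_p$, the Dirac mass at $z$ being $[z]=(1+X)^z$. A generator of $\Gamma$ identifies $\sD(\Gamma)$ with $\sD$, and the norms do not depend on the generator. We put $\sD(\cG)=E[\Delta]\otimes\sD(\Gamma)$. A character $\psi:\Delta\to E^\times$ sends $\Theta\in\sD(\cG)$ to its \textbf{branch} $\Theta^\psi\in\sD(\Gamma)$.

A \textbf{weight} is a continuous character $\kappa:\Z_p^\times\to E^\times$. The classical even weight $k$ corresponds to $\kappa(x)=x^{k/2-1}$. Put
\[
r_\kappa=\max\{|p|,\ |\kappa(1+p^2)-1|\}<1 .
\]
An overconvergent form of weight $\kappa$ is a $\sD$-valued function $\Phi$ on $\widehat B^\times$ (Definition \ref{def:forms}), and we write $\|\Phi\|_r=\max_g\|\Phi(g)\|_r$.

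\subsection{The answer to Question \ref{ques}}
\begin{thm}\label{thm:main}
There is a constant $C=C(N,K,p)$ with the following property. Let $E$ and $\kappa$ be arbitrary, and let $\Phi\neq0$ be an overconvergent form of weight $\kappa$ with $U_p\Phi=\alpha\Phi$. Then $|\alpha|=p^{-h}$ with $0\le h<\infty$, and the values of $\Phi$ at Gross points define a distribution $\Theta_\Phi\in\sD(\cG)$ (Definition \ref{def:theta}) satisfying the following.
\begin{enumerate}
\item The limit $M_\Phi(r)=\lim_{\nu\to\infty}|\alpha|^\nu\|\Phi\|_{r^{1/p^\nu}}$ exists and is positive. For every $\psi$ and every $r$ with $r^C\ge r_\kappa$,
\[
r^{C}M_\Phi(r)\ \le\ |\alpha|^{-d_0}\,\|\Theta^\psi_\Phi\|_r\ \le\ r^{-C}M_\Phi(r).
\]
\item Every branch has order exactly $h$, that is, $\|\Theta_\Phi^\psi\|_r\asymp(1-r)^{-h}$ as $r\to1$. If $h>0$, it has infinitely many zeros. If $h=0$, it has at most $C$ zeros and $\sup_r\|\Theta_\Phi^\psi\|_r=\sup_r\|\Phi\|_r$.
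\item For fixed $\kappa$ and $\psi$, linearly independent eigenforms have linearly independent branches $\Theta_\Phi^\psi$.
\item Suppose that $E\subset\Cp$ and that $\Phi$ lifts a $p$-stabilized newform $f\in S_k(\Gamma_0(Np))$. There is $c_\Phi\ne0$ such that
\begin{align*}
\Theta_\Phi(\widehat\chi)^2={}&c_\Phi\,(-1)^m\chi(\mathfrak N^+)\,\Gamma(\tfrac k2+m)\Gamma(\tfrac k2-m)\\
&\times e_p(f,\chi)^{2-n_p}\Big(\frac{p^{k-1}}{\alpha^2}\Big)^{c}L(f/K,\chi,\tfrac k2)
\end{align*}
for every anticyclotomic Hecke character $\chi$ of conductor $p^c$ and type $(m,-m)$ with $|m|<k/2$.
\end{enumerate}
\end{thm}

In (4), $\widehat\chi$ is the $p$-adic avatar of $\chi$, the newform underlying $f$ has level $Np^{n_p}$, and $N^+\cO_K=\mathfrak N^+\overline{\mathfrak N^+}$. The multiplier $e_p(f,\chi)$ is that of \cite[Theorem A]{ch}; it equals $1$ if $c\ge1$.

The Gauss norms are multiplicative. So if $*$ is the involution $t\mapsto t^{-1}$, every branch of the $p$-adic $L$-function $\Theta_\Phi\Theta_\Phi^*$ has order exactly $2h$.

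\begin{rem}[on the hypotheses]
Nothing is assumed about the slope, the residual representation, or the Hecke operators away from $p$. The theorem applies at all points of the eigencurve, including the characteristic $p$ points of \cite{jn}. If $\Phi$ has weight $k$ and its classical specialization is zero, then $\Theta_\Phi$ vanishes at all the characters in (4), by (\ref{eq:period}) below. Parts (1)--(3) hold nevertheless.
\end{rem}

Over a local field the estimate can be refined to an exact formula. Let $v$ be the valuation with $v(E^\times)=\Z$. For $y\in\Z$ put $\lambda_y(F)=\min\{m: v(a_m)<-y\}$. These numbers determine the descending part of the Newton polygon of $F$.

\begin{thm}\label{thm:newton}
In Theorem \ref{thm:main}, let $E$ be a local field and $h>0$. For every $y\in\Z$ there is $A_y\in\Q_{>0}$, independent of $K$ and $\psi$, such that
\[
n\longmapsto\lambda_{y+nv(\alpha)}(\Theta_\Phi^\psi)-A_y\,p^{n+d_0}
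\]
is eventually periodic. Consequently there are an integer $e\geq1$ and finitely many triples $(a_i,b_i,c_i)\in\Q_{>0}\times\Q\times\Z_{>0}$, with $\sum c_i=e\,v(\alpha)$, which describe the zeros of $\Theta_\Phi^\psi$: apart from finitely many, they consist of $a_ip^{en}+b_i$ zeros of valuation $c_i/(a_ip^{en}+b_i)$ for each $i$ and each $n\ge0$.
\end{thm}

Finally, the zeros avoid highly ramified characters, again uniformly.

\begin{thm}\label{thm:nonvanishing}
Assume $p\nmid 2D_K$. There is a constant $C=C(N,K,p)$ with the following properties.
\begin{enumerate}
\item Let $\Phi$ be the overconvergent lift of a $p$-stabilized newform of level $Np$ and non-critical slope, defined over a finite extension $E/\Q_p$ of ramification index $e_E$. Then $\Theta_\Phi(\eta\chi_0)\ne0$ for every continuous character $\eta:\cG\to E^\times$ and every character $\chi_0$ of $\Gamma$ of finite order at least $Ce_E$.
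\item Let $f$ be a newform on $\Gamma_0(N)$ or $\Gamma_0(Np)$ of any weight $k$. Then $L(f/K,\chi,k/2)\neq0$ for every anticyclotomic $\chi$ of type $(m,-m)$ with $|m|<k/2$ and of conductor $p^c\ge Ck$.
\end{enumerate}
\end{thm}

\subsection{Comparison with earlier work}
\begin{itemize}
\item The distribution was constructed for ordinary forms in \cite{bd} and \cite{ch}, and for non-critical slope in \cite{kim}. Hern\'andez and Molina \cite{hm} prove exact interpolation formulas for locally polynomial distributions and vary them in ordinary families. Dimitrakopoulou \cite{dim} treats Coleman families on unitary groups. Our construction and part (4) of Theorem \ref{thm:main} follow the same lines, and the formula for the $L$-values is that of \cite{ch}.
\item For $h=0$, the equality in Theorem \ref{thm:main}(2) computes the $\mu$-invariant. It is due to Vatsal \cite{vatsal} in weight two. Chida and Hsieh \cite[Theorem C]{ch} treat $k<p+2$, and \cite{ckl} treats Hida families, both under residual irreducibility. Our use of equidistribution, of the genus subgroup, of an Ihara-type lemma and of Galois conjugation of characters comes from \cite{vatsal}, \cite{cv} and \cite{ch}.
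\item For non-ordinary forms of weight two, the non-vanishing and the $\mu$-invariants of signed $p$-adic $L$-functions are studied in \cite{pw} and \cite{bbl}. For one fixed $f$, non-vanishing for almost all characters of finite order follows from \cite{vatsal} and \cite[Theorem D]{ch}.
\item In the cyclotomic setting, patterns in the zeros of critical slope $p$-adic $L$-functions were observed by Pollack and Stevens \cite{ps}. Loeffler and Zerbes \cite{lz} explained them in certain cases by means of Wach modules.
\item The norms of \S\ref{sec:coeff} are those of Schneider and Teitelbaum \cite{st}. They were applied to overconvergent forms by Johansson and Newton \cite{jn}; see also \cite{lwx}.
\item The new results of this article are Theorem \ref{thm:main}(1)--(3) in this generality and with a constant independent of the form, and Theorems \ref{thm:newton} and \ref{thm:nonvanishing}.
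\end{itemize}

\subsection{Organization}
In \S\ref{sec:gross}, we show that sums over Gross points detect the oscillation of a function. In \S\ref{sec:coeff} and \S\ref{sec:forms}, we prove the estimates on distributions and on overconvergent forms. In \S\ref{sec:construction}, we construct $\Theta_\Phi$ and prove the interpolation formula. In \S\ref{sec:growth}, we complete the proof of Theorem \ref{thm:main}. Theorems \ref{thm:newton} and \ref{thm:nonvanishing} are proved in \S\ref{sec:newton} and \S\ref{sec:nonvanishing}. In \S\ref{sec:questions}, we list what remains open.

\section{Gross points}\label{sec:gross}

\subsection{Explicit setup}
Fix an embedding $K\subset B$ and an identification $B_p=\mathrm M_2(\Q_p)$. Write $\bn(b)=\sm1b01$ and $\delta=\sm p001$ in $B_p^\times$. Let
\[
\cX=B^\times\widehat\Q^\times\backslash\widehat B^\times/\widehat R^{(p),\times},
\]
a profinite set with a right action of $\GL_2(\Q_p)$. Choose $\varsigma\in\widehat B^\times$ and $\omega$ with $\cO_{K,p}=\Z_p[\omega]$ such that
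\[
\varsigma_q^{-1}\cO_{K,q}\,\varsigma_q\subset R_q\quad(q\ne p),\qquad
\varsigma_p^{-1}\omega\,\varsigma_p=\begin{pmatrix}\mathrm{Tr}\,\omega&1\\-\Nm\omega&0\end{pmatrix}.
\]
The point $\vs0$ of \cite[\S2.2]{ch} has these properties. Indeed, its $p$-component conjugates their generator $\vartheta$ of $\cO_K$ into an integral matrix with upper right entry $-1$, so a suitable $\omega\in-\vartheta+\Z_p$ works. We use this point in Theorem \ref{thm:main}(4). The \textbf{Gross point of conductor $p^n$} is $\vs n=\varsigma\delta^n$. The map $\widehat K^\times\to\cX$, $t\mapsto t\vs n$, factors through $\cG$.

For $n\ge1$ and $z\in\Z_p$ put $t_n(z)=1+p^n\omega z\in K_p^\times$. The order of conductor $p^n$ has only the units $\pm1$, so $t_n$ is a homeomorphism $\Z_p\to\cG_n$. We have
\begin{equation}\label{eq:un}
t_n(z)\vs n=\vs nu_n(z),\qquad
u_n(z)=\begin{pmatrix}1+p^n\mathrm{Tr}(\omega)z&z\\-p^{2n}\Nm(\omega)z&1\end{pmatrix}.
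\end{equation}

\subsection{The genus subgroup and equidistribution}
Let $s$ be the number of primes $q\neq p$ dividing $D_K$. For each of them let $\pi_q$ be a uniformizer of $K_q$. Since $K^\times\cap\Q_p^\times=\Q^\times$ in $K_p^\times$, the group
\[
\widehat K^{(p),\times}/\widehat\Q^{(p),\times}\widehat\cO_K^{(p),\times}\simeq(\Z/2\Z)^s\oplus\bigoplus_{q\ne p\text{ split}}\Z
\]
injects into $\cG$. Its intersection with $\Delta$ is therefore the group $\Delta_0\simeq(\Z/2\Z)^s$ with basis the $\pi_q$. Let $\mathcal S\subset\widehat K^\times$ be a set of representatives of $\Delta/\Delta_0$ containing $1$. Its elements are then pairwise distinct modulo $K^\times\Q_p^\times\widehat K^{(p),\times}$. This is the hypothesis of the following consequence of Ratner's theorems.

\begin{thm}[{Cornut--Vatsal \cite[Corollary 2.10]{cv}}]\label{thm:cv}
Let $U\subset\widehat B^\times$ be a compact open subgroup. For all large $n$, the set of tuples $(\tau t\vs n)_{\tau\in\mathcal S}$ with $t\in\widehat K^\times$ is a union of fibres of
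\[
\nrd:(B^\times\backslash\widehat B^\times/U)^{\mathcal S}\longrightarrow(\Q_{>0}\backslash\widehat\Q^\times/\nrd\,U)^{\mathcal S}.
\]
\end{thm}

The cited result holds for all but finitely many points in the image of a $B_p^\times$-orbit in $K^\times\backslash\widehat B^\times/U$. It applies because the conductors of the $\vs n$ tend to infinity.

\subsection{Gross points detect oscillation}
Let $A$ be an $\cO$-module with an ultrametric seminorm such that $\|ca\|\le\|a\|$ for $c\in\cO$. For a continuous function $\Psi:\cX\to A$ write $\|\Psi\|=\sup_g\|\Psi(g)\|$, and put
\[
\partial\Psi(g)=\Psi(g\bn(1))-\Psi(g),\qquad S_n\Psi(t)=\sum_{\tau\in\Delta}\psi(\tau)\Psi(\tau t\vs n)\quad(t\in\cG).
\]
Let $\cX_n\subset\cX$ be the set of $g$ with $\nrd(g)\in\Q_{>0}\widehat\Z^{(p),\times}\nrd(\widehat K^\times\vs n)$. The group $\Q_{>0}\Nm\widehat K^\times$ has index two in $\widehat\Q^\times$ and does not contain $\Z_q^\times$ if $q\mid D_K$. Hence
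\begin{equation}\label{eq:components}
\cX=\cX_n\ \text{ if }s\ge1,\qquad \cX=\cX_n\cdot\diag(\Z_p^\times,1)\ \text{ if }s=0 .
\end{equation}

\begin{prop}\label{prop:osc}
Let $H'\subset\GL_2(\Z_p)$ be an open subgroup. There is $n(H')$, independent of $E$, $A$, $\Psi$ and $\psi$, such that for $n\ge n(H')$
\[
\sup_{g\in\cX_n}\|\partial^{s+1}\Psi(g)\|\le\max\Big\{\sup_{t\in\cG}\|S_n\Psi(t)\|,\ \sup_{g\in\cX,\,x\in H'}\|\Psi(gx)-\Psi(g)\|\Big\}.
\]
\end{prop}

\begin{proof}
Let $w_q=\varsigma_q^{-1}\pi_q\varsigma_q$ act on functions on $\widehat B^\times$ by right translation, and put $\Psi'=\prod_q(1+\psi(\pi_q)w_q)\Psi$. Then
\[
S_n\Psi(t)=\sum_{\tau\in\mathcal S}\psi(\tau)\Psi'(\tau t\vs n).
\]

\emph{Step 1: $\|\partial^{s+1}\Psi\|\le\|\partial\Psi'\|$.} The operators $\partial$ and $w_q$ commute with each other. So it suffices to show that $\|\partial F\|\le\epsilon:=\|(1\pm w_q)F\|$ for every continuous $F$ on $B^\times\backslash\widehat B^\times/R_q^\times$. The elements $x\in B_q^\times$ with $\|xF-F\|\le\epsilon$ form a group. It contains $R_q^\times$ and $w_qR_q^\times w_q^{-1}$, since the latter fixes $w_qF$. As $w_q\in R_q=\mathrm M_2(\Z_q)$ has determinant of valuation one, these are the maximal compact subgroups attached to two adjacent vertices of the tree. Hence the group contains $\mathrm{SL}_2(\Q_q)$ \cite[II.1.4]{serre}.

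By strong approximation, $g\bn(1)g^{-1}$ is a limit of products $b_ix_i$ with $b_i\in B^\times$ and $x_i\in\mathrm{SL}_2(\Q_q)$. Thus $F(g\bn(1))=\lim F(g\cdot g^{-1}x_ig)$ is within $\epsilon$ of $F(g)$.

\emph{Step 2.} The function $\Psi'$ is invariant under $\widehat R'^{(p),\times}$, where $R'$ is an Eichler order of level $N^+\prod q$. The reduced norm maps this group onto $\widehat\Z^{(p),\times}$. Let $n(H')$ be given by Theorem \ref{thm:cv} for $U=\widehat R'^{(p),\times}H'$.

Given $g\in\cX_n$, choose $t_0$ such that $t_0\vs n$ and $g$ lie in the same fibre of $\nrd$. In the tuple $(\tau t_0\vs n)_\tau$, replace the entry at $\tau=1$ by $g$, or by $g\bn(1)$. By Theorem \ref{thm:cv}, the two new tuples come from elements $t,t'\in\widehat K^\times$. Hence $S_n\Psi(t')-S_n\Psi(t)$ differs from $\partial\Psi'(g)$ by an $\cO$-linear combination of terms $\Psi(g'x)-\Psi(g')$ with $x\in H'$. So $\|\partial\Psi'(g)\|$ is bounded by the right side of the proposition. If $s=0$ this is the claim. If $s\geq1$ we conclude by Step 1 and (\ref{eq:components}).
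\end{proof}

\section{Coefficients}\label{sec:coeff}
Let $\Lambda=\cO[[X]]\subset\sD$ be the ring of $\cO$-valued measures on $\Z_p$. For use in \S\ref{sec:newton}, we also consider the distance to $\Lambda$,
\[
\|F\|_r'=\max\{|a_m|r^m:\ |a_m|>1\},
\]
which is $0$ if $F\in\Lambda$. ``Both seminorms'' will mean $\|\cdot\|_r$ and $\|\cdot\|_r'$. If an operator preserves $\Lambda$, a bound on its norm for $\|\cdot\|_r$ is also a bound for $\|\cdot\|'_r$. For both seminorms, multiplication by $X$ multiplies the seminorm by exactly $r$. Multiplication by $1+X$ and the substitutions $X\mapsto(1+X)^a-1$ with $a\in\Z_p^\times$ are isometries. These substitutions also preserve the $\lambda_y$.

\subsection{The group action}
For $g=\sm abcd$ put $gz=(az+b)/(cz+d)$ and $j(g,z)=(cz+d)^2/\det g$. The group $I=\{g\in\GL_2(\Z_p):p^4\mid c\}$ acts on the left on measures by
\[
(g\mu)(F)=\mu\big(z\mapsto\kappa(j(g,z))F(gz)\big),\qquad\text{so that}\qquad g[z]=\kappa(j(g,z))[gz].
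\]
Scalars act trivially, and $\bn(1)$ acts as multiplication by $1+X$.

Let $H\subset I$ be the subgroup with $a\equiv d\equiv1\bmod p^2$. It is conjugate to $1+p^2\mathrm M_2(\Z_p)$, so it is a uniform pro-$p$ group. A minimal set of generators is
\[
h_0=\bn(1),\quad h_1=\diag(1+p^2,1),\quad h_2=\diag(1,1+p^2),\quad h_3=\sm10{p^4}1 .
\]
Let $\fm$ be the maximal ideal of $\Z_p[[H]]$, and let $H_j=H\cap(1+\fm^j)$, an open normal subgroup of $H$. Put $b_a=h_a-1$ and $b^\bi=b_0^{i_0}b_1^{i_1}b_2^{i_2}b_3^{i_3}$. For any uniform group and any minimal set of generators, \cite[Theorems 7.20 and 7.21]{ddms} give
\begin{equation}\label{eq:lazard}
\fm^j=\Big\{\sum_\bi c_\bi b^\bi:\ c_\bi\in\Z_p,\ \mathrm{ord}_p(c_\bi)+|\bi|\ge j\Big\}.
\end{equation}

\begin{lem}\label{lem:action}
Let $r\ge r_\kappa$. The actions of $I$ and $\Z_p[[H]]$ extend continuously to $\sD$. For both seminorms, $I$ acts by isometries and each $\beta\in\fm^j$ has norm at most $r^j$.
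\end{lem}

\begin{proof}
The algebra $\Z_p[[H]]$ acts on $\Lambda$ by integration, continuously for coefficientwise convergence. The elements $b_1,b_2,b_3$ multiply $[0]=1$ by scalars of absolute value at most $r$, and $b_0$ is multiplication by $X$. So (\ref{eq:lazard}) gives $\|\beta[0]\|_r\le r^j$ for $\beta\in\fm^j$. Since $\beta X^m=\beta b_0^m[0]$ and $\beta b_0^m\in\fm^{j+m}$, we get $\|\beta X^m\|_r\le r^{j+m}$. This proves the assertions for $\Z_p[[H]]$. Finally $I$ is generated by $H$, the scalars and the matrices $\diag(a,1)$. The last act by $\kappa(a)^{-1}$ times the substitution $X\mapsto(1+X)^a-1$.
\end{proof}

\subsection{Frobenius}
Let $\varphi$ be the ring endomorphism of $\sD$ with $\varphi[z]=[pz]$.

\begin{lem}\label{lem:frob}
Let $r\ge|p|$, $\nu\ge0$ and $\rho=r^{1/p^\nu}$. For both seminorms,
\[
r\max_i\|F_i\|_r\le\Big\|\sum_{0\le i<p^\nu}(1+X)^i\varphi^\nu(F_i)\Big\|_\rho\le\max_i\|F_i\|_r .
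\]
\end{lem}

\begin{proof}
The polynomial $\varphi^\nu(X)-X^{p^\nu}$ is divisible by $pX$, so its $\rho$-norm is at most $\rho r<\|X^{p^\nu}\|_\rho$. Hence the elements $X^j\varphi^\nu(X)^m$ with $0\le j<p^\nu$ form an orthogonal basis for $\|\cdot\|_\rho$, and
\[
\Big\|\sum_jX^j\varphi^\nu(G_j)\Big\|_\rho=\max_j\rho^j\|G_j\|_r .
\]
The same holds for the distances to $\Lambda$, because $\Lambda=\bigoplus_jX^j\varphi^\nu(\Lambda)$. Now $r\le\rho^j\le1$, and the bases $(X^j)$ and $((1+X)^i)$ differ by a matrix in $\GL_{p^\nu}(\Z)$.
\end{proof}

\subsection{Distributions on the torus}
Let $n\geq 2$ be so large that $\cG_n\subset\Gamma$. Then $t_n(1)$ generates $\cG_n$, and we use it to identify $\sD(\cG_n)$ with $\sD$. The group $\cG_n$ also acts on $\sD$ through $t_n(z)\mapsto u_n(z)\in H$.

\begin{lem}\label{lem:iota}
Let $j\geq2$, and let $n$ be so large that moreover $u_n(1)\in\bn(1)H_j$. The map
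\[
\iota_n:[t_n(z)]\longmapsto u_n(z)[0]=\kappa(\Nm t_n(z))^{-1}[z]
\]
extends to a $\cG_n$-equivariant isomorphism $\sD(\cG_n)\to\sD$. For $r\ge r_\kappa$ and both seminorms, it is an isometry and $\iota_n^{-1}-1$ has norm at most $r^{j-1}$. Its restriction to $\sD(\cG_{n+1})$ is $\varphi\circ\iota_{n+1}$.
\end{lem}

\begin{proof}
On measures, $\iota_n$ is push-forward along a homeomorphism followed by multiplication by a continuous unit-valued function. So it maps $\Lambda$ bijectively onto $\Lambda$. It sends $X^m$ to $(u_n(1)-1)^m[0]$, and $(u_n(1)-1)^m-b_0^m\in\fm^{m+j-1}$. By Lemma \ref{lem:action}, $\iota_n-1$ has norm at most $r^{j-1}<1$, which gives the assertions on norms and invertibility. Equivariance and the last assertion are clear on Dirac masses, as $t_{n+1}(z)=t_n(pz)$.
\end{proof}

\section{Overconvergent quaternionic forms}\label{sec:forms}

\begin{defn}[Overconvergent forms]\label{def:forms}
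An \textbf{overconvergent form of weight $\kappa$} is a function $\Phi:\cX\to\sD$ with $\Phi(gu)=u^{-1}\Phi(g)$ for $u\in I$. We put
\[
(U_p\Phi)(g)=\sum_{b=0}^{p-1}x_b\,\varphi\big(\Phi(gx_b\delta)\big),
\]
where $x_b\in I$ is any element with $x_b0\equiv b\bmod p$.
\end{defn}

If $y\in I$ and $y0\in p\Z_p$, then $y'=\delta^{-1}y\delta$ lies in $I$ and $y\varphi=\varphi y'$, as one checks on Dirac masses. So the sum does not depend on the $x_b$, and hence it is again an overconvergent form. By Lemma \ref{lem:action}, $\Phi$ is continuous, and for $r\geq r_\kappa$ the seminorms of $\Phi(g)$ depend only on the class of $g$ in the finite set $\cX/I$.

\begin{rem}[on the normalization]
A locally analytic form of weight $k$ in the sense of \cite{kim} becomes a form in our sense after multiplication by the unit-valued character $g\mapsto(\nrd(g_p)|\nrd(g)|_{\mathbb A_f})^{k/2-1}$. This does not change the $U_p$-eigenvalue. Using $I$ instead of the Iwahori subgroup only enlarges the space of forms.
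\end{rem}

Taking $x_b=\bn(b)$ and iterating, we find
\begin{equation}\label{eq:Up}
(U_p^\nu\Phi)(g)=\sum_{0\le i<p^\nu}(1+X)^i\varphi^\nu\big(\Phi(g\bn(i)\delta^\nu)\big).
\end{equation}
For $r\ge r_\kappa$ and both seminorms, Lemma \ref{lem:frob} therefore gives
\begin{equation}\label{eq:Upnorm}
r\|\Phi\|_r\le\|U_p^\nu\Phi\|_{r^{1/p^\nu}}\le\|\Phi\|_r .
\end{equation}

\begin{lem}\label{lem:M}
Let $\Phi\ne0$ and $U_p\Phi=\alpha\Phi$. Then $|\alpha|=p^{-h}$ with $0\le h<\infty$. The limit $M_\Phi$ exists, is positive and non-decreasing, and satisfies
\[
M_\Phi(r^p)=|\alpha|M_\Phi(r),\qquad r\|\Phi\|_r\le M_\Phi(r)\le\|\Phi\|_r\quad\text{if }r\ge r_\kappa .
\]
In particular $\|\Phi\|_r\asymp M_\Phi(r)\asymp(1-r)^{-h}$ as $r\to1$.
\end{lem}

\begin{proof}
By (\ref{eq:Upnorm}), $\alpha\ne0$. For $r\ge r_\kappa$ it also shows that the sequence defining $M_\Phi(r)$ is non-increasing and bounded below by $r\|\Phi\|_r$. Shifting $\nu$ gives the existence for all $r$ and the functional equation. Since $M_\Phi$ is non-decreasing, $|\alpha|\le1$.
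\end{proof}

\section{Construction of $p$-adic $L$-functions and the exact interpolation formula}\label{sec:construction}

\subsection{The distribution}
For $n$ as in Lemma \ref{lem:iota} and any overconvergent form $\Phi$, put
\[
\theta_n(\Phi)=\sum_{t\in\cG/\cG_n}[t]\cdot\iota_n^{-1}\Phi(t\vs n)\in\sD(\cG).
\]
By (\ref{eq:un}) and the equivariance of $\iota_n$, each term depends only on the coset of $t$. Taking $x_b=u_n(b)$ in Definition \ref{def:forms} and using Lemma \ref{lem:iota}, we get
\[
\iota_n^{-1}(U_p\Phi)(t\vs n)=\sum_{b=0}^{p-1}[t_n(b)]\cdot\iota_{n+1}^{-1}\Phi(t\,t_n(b)\vs{n+1}).
\]
The $t_n(b)$ represent $\cG_n/\cG_{n+1}$, so $\theta_n(U_p\Phi)=\theta_{n+1}(\Phi)$.

\begin{defn}[The distribution]\label{def:theta}
If $\Phi\neq0$ and $U_p\Phi=\alpha\Phi$, we put $\Theta_\Phi=\alpha^{-n}\theta_n(\Phi)$. It does not depend on $n$.
\end{defn}

\begin{rem}[on the coordinate]
On $\cG_n$, the distribution $\alpha^n\Theta_\Phi$ is the value $\Phi(\vs n)$, as in \cite{kim}. The difference is that we transport this value to the Galois group by $\iota_n$, and not by a group isomorphism with $\Z_p$. This is what makes the interpolation exact.
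\end{rem}

\subsection{Proof of Theorem \ref{thm:main}(4)}\label{subsec:interp}
Write $k=2w+2$. Let $V$ be the space of polynomials of degree at most $2w$, with the right action $(P|g)(z)=j(g,z)^wP(gz)$ of $\GL_2(\Q_p)$. The classical specialization of $\Phi$ is the form
\[
\mathbf f:\widehat B^\times\to V^*,\qquad\mathbf f(g)(P)=\Phi(g)(P|g_p).
\]
That $\Phi$ lifts $f$ means that $\mathbf f$ is a non-zero Jacquet--Langlands transfer of $f$ of level $N^+p$.

We write $t$ and $\bar t$ for the two images in $\Cp$ of $t\in K_p$. Then $\widehat\chi(t)=\chi(t)(t_p/\bar t_p)^m$ on $\widehat K^\times$. Put
\[
P_m(z)=(1+\omega z)^{w+m}(1+\bar\omega z)^{w-m},\qquad\mathbf v_m=P_m|\varsigma_p^{-1}.
\]
The row $(\omega,1)$ is an eigenvector of $\varsigma_p^{-1}\omega\varsigma_p$ with eigenvalue $\omega$, and likewise for $\bar\omega$. Hence $\mathbf v_m|t=(t/\bar t)^m\mathbf v_m$ for $t\in K_p^\times$, and
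\[
\mathbf v_m|(t\vs n_p)=(t/\bar t)^m\,p^{-nw}P_m(p^nz).
\]
For $n\ge c$ we have $\kappa(\Nm t_n(z))\,\widehat\chi(t_n(z))=P_m(p^nz)$. Therefore, for large $n$,
\begin{equation}\label{eq:period}
\begin{split}
\Theta_\Phi(\widehat\chi)&=\alpha^{-n}\sum_{t\in\cG/\cG_n}\widehat\chi(t)\,\Phi(t\vs n)\big(P_m(p^nz)\big)\\
&=\Big(\frac{p^w}{\alpha}\Big)^n\sum_{t\in\cG/\cG_n}\chi(t)\,\mathbf f(t\vs n)(\mathbf v_m).
\end{split}
\end{equation}
Up to the normalizations of $\mathbf f$ and of the eigenvector $\mathbf v_m$, this is the value $\widehat\chi(\Theta_n^{[m]})$ of the theta element of \cite[Definition 4.1]{ch}. Their eigenvector is normalized so that its translate to the Gross point is congruent modulo $p^n$ to a highest weight vector independent of $m$ \cite[Lemma 4.4]{ch}. The same holds for ours, since $P_m(0)=1$. So the two values differ by a non-zero factor independent of $m$ and $\chi$.

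Finally, \cite[Proposition 4.3]{ch} says that $\widehat\chi(\Theta_n^{[m]})^2$ is the right side of the formula in (4), for an explicit non-zero constant. That proposition makes no assumption on the weight or the slope. \qed

\section{The exact growth}\label{sec:growth}
Fix a large $n$ and put $\nu=n+d_0$. Identify $\sD(\Gamma)$ with $\sD$ by the generator $\gamma$ with $\gamma^{p^\nu}=t_n(1)$. The inclusion $\sD(\cG_n)\subset\sD(\Gamma)$ becomes $\varphi^\nu$, and
\begin{equation}\label{eq:branch}
\theta_n(\Phi)^\psi=\sum_{0\le i<p^\nu}(1+X)^i\varphi^\nu\big(\iota_n^{-1}S_n\Phi(\gamma^i)\big).
\end{equation}

\begin{thm}\label{thm:isometry}
There is $n_0=n_0(N,K,p)$ such that, for all $n\ge n_0$, all $E$, $\kappa$ and $\psi$, all overconvergent forms $\Phi$, all $r\ge r_\kappa$ and both seminorms,
\[
r^{s+2}\|\Phi\|_r\le\|\theta_n(\Phi)^\psi\|_{r^{1/p^{n+d_0}}}\le\|\Phi\|_r .
\]
\end{thm}

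\begin{proof}
Take $n_0\ge n(H_{s+2})$ so large that Lemma \ref{lem:iota} applies with $j=2$ for all $n\ge n_0$. The seminorm of $S_n\Phi(t)$ is unchanged when $t$ is multiplied by an element of $\Delta\cG_n$. By (\ref{eq:branch}) and Lemmas \ref{lem:frob} and \ref{lem:iota}, it therefore suffices to prove
\[
r^{s+1}\|\Phi\|_r\le\sup_{t\in\cG}\|S_n\Phi(t)\|_r\le\|\Phi\|_r .
\]
The second inequality is clear. For the first we may assume $\|\Phi\|_r>0$, and we apply Proposition \ref{prop:osc} to $\Psi=\Phi$ and $H'=H_{s+2}$. We have
\[
\partial^{s+1}\Phi=\Big(\frac{-X}{1+X}\Big)^{s+1}\Phi .
\]
By (\ref{eq:components}), the left side of the proposition is thus exactly $r^{s+1}\|\Phi\|_r$. By Lemma \ref{lem:action}, the second term of the maximum is at most $r^{s+2}\|\Phi\|_r$, which is strictly smaller. So the first term is at least $r^{s+1}\|\Phi\|_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)--(3)]
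Put $\nu=n_0+d_0$ and $C=(s+2)p^\nu$. Let $\rho^C\ge r_\kappa$ and $r=\rho^{p^\nu}$, so that $r\geq r_\kappa$. Theorem \ref{thm:isometry} and Lemma \ref{lem:M} give
\[
r^{s+2}M_\Phi(r)\le|\alpha|^{n_0}\|\Theta_\Phi^\psi\|_\rho\le r^{-1}M_\Phi(r),\qquad M_\Phi(r)=|\alpha|^{n_0+d_0}M_\Phi(\rho).
\]
This proves (1), and the order of growth follows from Lemma \ref{lem:M}.

The function $\log\|\Theta^\psi_\Phi\|_\rho$ is convex in $\log\rho$, and its right derivative is the number of zeros in the closed disc of radius $\rho$. If $h>0$ the function is unbounded, so there are infinitely many zeros. If $h=0$, then $M_\Phi$ is the constant $\sup_r\|\Phi\|_r$. By (1) the function tends to $\log M_\Phi$ as $\rho\to1$, and its derivative is at most $C$. This proves (2).

For (3), note that $\sum c_i\Theta^\psi_{\Phi_i}=\theta_{n_0}(\sum c_i\alpha_i^{-n_0}\Phi_i)^\psi$ and apply Theorem \ref{thm:isometry}.
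\end{proof}

\section{Newton polygons}\label{sec:newton}
The goal of this section is to prove Theorem \ref{thm:newton}. We follow a bounded window of coefficients of $\alpha^n\Phi$ as $n$ grows. The windows lie in a finite set, and each determines the next by (\ref{eq:Up}). The idea is close to the use of Cartier operators in Christol's theorem on automatic sequences.

Let $\varpi$ be a uniformizer of $E$ and write $\lambda=\lambda_0$. Thus $\lambda(F)$ is the degree of the first non-integral coefficient of $F$, and $\lambda_{y+nv(\alpha)}(F)=\lambda(\varpi^y\alpha^nF)$. Replacing $\Phi$ by $\varpi^y\Phi$, we may assume $y=0$. Fix $r\ge r_\kappa$, and put
\[
l_n=\min_{g\in\cX}\lambda(\alpha^n\Phi(g)).
\]
In this section constants may depend on $\Phi$, and $n$ is always large. We will use the following observation: if $\|F\|'_\rho\le\rho^x$, then the coefficients of $F$ of degree at most $x$ are integral.

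\subsection{Bounds for the coefficients}
Apply Lemma \ref{lem:M} and Theorem \ref{thm:main}(2) at the radius $1-1/(m+2)$. They show that the $m$-th coefficients of all $\Phi(g)$ and of $\alpha^{-d_0}\Theta_\Phi^\psi$ are bounded by $C_0(m+1)^h$ for some $C_0$. Put $\Omega_n(x)=C_0((x+1)/p^n)^h$. Then for every $\nu\geq0$,
\begin{equation}\label{eq:coeff}
|a_m(G)|\le\Omega_n(m/p^\nu)\quad\text{if }G=\alpha^{n+\nu}\Phi(g)\text{ or }G=\alpha^{n+\nu-d_0}\Theta_\Phi^\psi .
\end{equation}

We claim that $l_n\asymp p^n$. The lower bound follows from $\Omega_n(l_n)>1$. For the upper bound, choose $\rho\geq r_\kappa$ with $M_\Phi(\rho)>1$. Then $\|\alpha^n\Phi\|_{\rho^{1/p^n}}>1$, so some $\alpha^n\Phi(g)$ has a coefficient with $|a_m|\rho^{m/p^n}>1$. It is not integral, and $m/p^n$ is bounded by (\ref{eq:coeff}).

It follows that $\Omega_n(2l_n)$ is bounded, say by $|\varpi|^{-a}$ and by $r^{-c}$ with integers $a,c\ge0$. Since $(x+1)^hr^x$ is eventually decreasing,
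\begin{equation}\label{eq:tail}
\Omega_n(x')r^{x'}\le r^{x-c}\qquad\text{if }\ l_n/2\le x\le2l_n\ \text{ and }\ x'\ge x .
\end{equation}
In particular $r^{l_n}<\|\alpha^n\Phi\|_r'\le r^{l_n-c}$. Now let $G$ be as in (\ref{eq:coeff}). If $\lambda(G)\ge p^\nu(l_n+s+2+c)$, then (\ref{eq:tail}) gives $\|G\|'_{r^{1/p^\nu}}\le r^{l_n+s+2}$. Hence
\begin{equation}\label{eq:upper}
\|G\|'_{r^{1/p^\nu}}\ge r^{s+2}\|\alpha^n\Phi\|_r'\quad\Longrightarrow\quad\lambda(G)<p^\nu(l_n+s+2+c).
\end{equation}

\subsection{Windows}
Let $m_n$ be the largest multiple of $p^a$ not exceeding $l_n$, and put $W=2(p^a+s+2+2c)$. The bound in (\ref{eq:upper}) is then at most $p^\nu(m_n+W/2-c)$.

Let $\mathcal L$ be the $\cO$-span of the values of $\Phi$. The \textbf{window} of $F\in\mathcal L$ is
\[
w_n(F)=\sum_{0\le i<W}a_{m_n+i}(\alpha^nF)X^i\in\varpi^{-a}\cO[X].
\]
By (\ref{eq:tail}), $\|\alpha^nF-X^{m_n}w_n(F)\|_r'\le r^{m_n+W-c}$.

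Let $\sigma_n$ be the function $g\mapsto w_n(\Phi(g))\bmod\cO[X]$ on $\cX$. By linearity, it determines $w_n(F)\bmod\cO[X]$ for all $F\in\mathcal L$. For $x\in H_{W+c}$, Lemma \ref{lem:action} gives $\|\alpha^n\Phi(gx)-\alpha^n\Phi(g)\|'_r\le r^{l_n+W}$. So $\sigma_n$ factors through the finite set $\cX/H_{W+c}$. As $E$ is a local field, \emph{there are only finitely many possibilities for $\sigma_n$}.

\begin{lem}\label{lem:window}
Let $G=\sum_{0\le i<p^\nu}(1+X)^i\varphi^\nu(G_i)$, where $\|G_i-\alpha^nF_i\|_r'\le r^{m_n+W-c}$ for some $F_i\in\mathcal L$. In degrees at most $p^\nu(m_n+W-c)$, the coefficients of $G$ are congruent modulo $\cO$ to those of
\[
X^{p^\nu m_n}\sum_i(1+X)^i\varphi^\nu(w_n(F_i)).
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:frob}, replacing each $G_i$ by $X^{m_n}w_n(F_i)$ changes $G$ by a series whose coefficients are integral in these degrees. Since $\varphi^\nu(X)\equiv X^{p^\nu}\bmod p$ and $p^a\mid m_n$, we have $\varphi^\nu(X)^{m_n}\equiv X^{p^\nu m_n}\bmod p^{a}$. Finally $p^aw_n(F_i)\in\cO[X]$.
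\end{proof}

\subsection{Proof of Theorem \ref{thm:newton}}
\emph{Step 1: the form.} By (\ref{eq:Upnorm}), the hypothesis of (\ref{eq:upper}) holds with $\nu=1$ for some $G=\alpha^{n+1}\Phi(g)$. Hence
\[
l_{n+1}+W\le p(m_n+W/2-c)+W\le p(m_n+W-c).
\]
By (\ref{eq:Up}) and Lemma \ref{lem:window}, in degrees at most $l_{n+1}+W$ we have, modulo $\cO$,
\[
\alpha^{n+1}\Phi(g)\equiv X^{pm_n}\sum_{b=0}^{p-1}(1+X)^b\varphi\big(\sigma_n(g\bn(b)\delta)\big)\qquad(g\in\cX).
\]
Thus $\sigma_n$ determines $l_{n+1}-pm_n$, then $\epsilon_n=m_{n+1}-pm_n$, and then $\sigma_{n+1}$, by rules independent of $n$. So $\sigma_n$ and $\epsilon_n$ are eventually periodic. Solving the recursion gives
\[
m_n=Ap^n-\sum_{i\ge0}\epsilon_{n+i}\,p^{-i-1},\qquad A=\lim_{n\to\infty} l_n/p^n .
\]
The sum is rational and eventually periodic in $n$. Hence $A$ is a positive rational number, and it depends only on $\Phi$.

\emph{Step 2: the distribution.} Fix $n_1\ge n_0$ such that Lemma \ref{lem:iota} applies to $n_1$ with $j=W+1$, and put $\nu=n_1+d_0$. Let
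\[
G=\alpha^{n+n_1}\Theta_\Phi^\psi=\theta_{n_1}(\alpha^n\Phi)^\psi .
\]
By Theorem \ref{thm:isometry} and (\ref{eq:upper}), $\lambda(G)\le p^\nu(m_n+W-c)$. By (\ref{eq:branch}), $G$ has the shape of Lemma \ref{lem:window} with $G_i=\iota_{n_1}^{-1}(\alpha^nF_i)$, where $F_i=S_{n_1}\Phi(\gamma^i)\in\mathcal L$ is independent of $n$. The hypothesis of that lemma holds because $\|G_i-\alpha^nF_i\|_r'\le r^Wr^{l_n-c}$. So $\lambda(G)-p^\nu m_n$ is a function of $\sigma_n$. By Step 1, $\lambda(\alpha^{n+n_1}\Theta^\psi_\Phi)-Ap^{n+n_1+d_0}$ is eventually periodic. This is the first assertion.

\emph{Step 3: the zeros.} Write $\lambda_y=\lambda_y(\Theta^\psi_\Phi)$. The descending part of the Newton polygon is the lower convex hull of the points $(\lambda_y,-y-1)$. The point with index $y$ is a vertex if and only if
\[
(\lambda_y-\lambda_{y-i})/i<(\lambda_{y+j}-\lambda_y)/j\qquad\text{for all }i,j\ge1 .
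\]
As $y\to\infty$, we have $\lambda_y\asymp p^{y/v(\alpha)}$ and $\lambda_{y+v(\alpha)}/\lambda_y\to p$. So the maximum of the left side and the minimum of the right side are attained at bounded $i$ and $j$.

Let $e$ be a common period of the sequences in the first assertion. On a progression $y=y_0+ne\,v(\alpha)$, each of these finitely many inequalities has the form $a'p^{en}+b'<0$, so its truth is eventually constant. Hence the set of indices of vertices is eventually invariant under translation by $e\,v(\alpha)$. The edges thus fall into finitely many families, of height $c_i$ and length $a_ip^{en}+b_i$. Since the slopes tend to $0$, we have $a_i>0$. An edge of height $c_i$ and length $l$ gives $l$ zeros of valuation $c_i/l$. \qed

\section{Non-vanishing uniformly in the weight}\label{sec:nonvanishing}
We now prove Theorem \ref{thm:nonvanishing}, so $p$ is odd and $s\ge1$. We will apply Proposition \ref{prop:osc} to the scalar function obtained by evaluating $\Phi$ at one character. Its norm may be much smaller than $\|\Phi\|_r$, so Lemma \ref{lem:action} is no longer enough.

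\subsection{Input from the representation theory of $\GL_2(\Q_p)$}
Let $L/\Q_p$ be a sufficiently large finite extension, and let $\cM=\cO_L[[\cX]]$, with the left action $x[g]=[gx^{-1}]$ of $\GL_2(\Q_p)$. It is dual to an admissible smooth representation with trivial central character. We use two results.
\begin{itemize}
\item (Pa\v sk\=unas--Tung \cite[Theorem 1.1 and Corollary 6.7]{pt}.) Let $Z$ be the product of the centres of the finitely many blocks occurring in $\cM$. It is a complete semi-local noetherian $\cO_L$-algebra. It acts on $\cM$, commuting with $\GL_2(\Q_p)$ and with all continuous $\GL_2(\Q_p)$-endomorphisms. If $\mathfrak r$ is its radical, then $\overline\cM=\cM/\mathfrak r\cM$ is dual to a representation of finite length.
\item In an irreducible admissible mod $p$ representation, the invariants of $1+p^i\mathrm M_2(\Z_p)$ have dimension $O(p^i)$. This is elementary for subquotients of principal series, and due to Morra \cite{morra} for supersingular representations.
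\end{itemize}

Let $H^-\subset H$ be the uniform subgroup with $a\equiv d\equiv1\bmod p^3$ and $p^6\mid c$. Let $\fn$ be the maximal ideal of $\Z_p[[H^-]]$. From now on, $b_0,\dots,b_3$ are formed from the generators $h_0,h_1^p,h_2^p,h_3^{p^2}$ of $H^-$. Thus $b_1,b_2,b_3\in\fm^2$. Commutators in $H^-$ are $p^2$-th powers in $H^-$, so the $b_a$ commute modulo $\fn^3$. Fix a finite set $\mathcal B$ of generators of $\cM$ over $\Z_p[[H^-]]$.

We have $x^{p^i}-1\in(p)+\fn^{p^i}$ for $x\in H^-$. So the two results give $\dim\overline\cM/\fn^j\overline\cM=O(j)$, and $\dim\fn^j\overline\cM/\fn^{j+1}\overline\cM$ is bounded for infinitely many $j$. Binary forms of degree $j$ make up a space of dimension $j+1$. Hence there are an integer $D\ge1$ and, for $a=1,2,3$, elements $P_a=\sum_{t=0}^Dc_{a,t}b_0^{D-t}b_a^t$, with integers $0\le c_{a,t}<p$ not all zero, such that
\begin{equation}\label{eq:relation}
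P_a\,x\in\fn^{D+1}\cM+\mathfrak r\cM\qquad(x\in\mathcal B).
\end{equation}
The integer $D$ depends only on $\cX$.

Put $H'=H^-\cap(1+\fn^{3D+s+2})$. Fix $n\ge\max(n_0,n(H'))$ with $u:=u_n(1)\in\bn(1)H'$, and let $\nu$ and $\gamma$ be as in \S\ref{sec:growth}. These depend only on $N$, $K$ and $p$. We replace the generator $h_0$ by $u$. This changes $b_0$ by an element of $\fn^2$, so (\ref{eq:relation}) remains true.

\subsection{The scalar form}
Let $\Phi$, $E$, $\eta$, $\chi_0$ be as in Theorem \ref{thm:nonvanishing}(1). After an extension of bounded degree, we may assume $E\supset L$. Let $\varpi$ be a uniformizer of $E$. Write the order of $\chi_0$ as $p^{\nu+l}$. Taking $C$ large, we may assume
\begin{equation}\label{eq:order}
p^{l-1}>De_E .
\end{equation}
Put $\chi=\eta\chi_0$, $E'=E(\mu_{p^l})$, $\xi=\chi(t_n(1))\in E'$ and $r=|\xi-1|$. Since $|\eta(t_n(1))-1|\le|\varpi|$, condition (\ref{eq:order}) gives $r=p^{-1/(p^{l-1}(p-1))}$ and $|\varpi|<r^D$. Define
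\[
\phi:\cX\to E',\qquad\phi(g)=\big(\iota_n^{-1}\Phi(g)\big)(\chi|_{\cG_n}).
\]
We extend $\Phi$ and $\phi$ to $\cM$ by integration. Then $\Phi$ is $\Z_p[[H]]$-linear, and for $x\in\cM$
\[
|\phi(x)|\le\|\Phi(x)\|_r,\qquad\phi(b_0x)=(\xi-1)\phi(x).
\]
For $z\in Z$, the form $\Phi\circ z$ has Iwahori level and the same Hecke eigenvalues as $\Phi$. On forms of slope less than $k-1$, specialization is an isomorphism (the control theorem of \cite{kim}). By multiplicity one, $\Phi\circ z$ is therefore a multiple of $\Phi$. So $Z$ acts on $\Phi$ and on $\phi$ through a homomorphism $Z\to\cO$, which maps $\mathfrak r$ into $\varpi\cO$.

\begin{lem}\label{lem:nonzero}
The function $\phi$ is not zero.
\end{lem}

\begin{proof}
It suffices to show that the closed span $J$ of the values of $\Phi$ is all of $\sD$. Being stable under $I$, it is a non-zero closed ideal. By Lazard \cite{lazard} it is principal, so we must show that it has no zero. Its zeros are permuted by the maps $x\mapsto(1+x)^a-1$ with $a\in\Z_p^\times$, and each circle contains finitely many. So they are of the form $\zeta-1$ with $\zeta\in\mu_{p^\infty}$, and whether $\zeta-1$ is a zero depends only on the order of $\zeta$. From (\ref{eq:Up}) we get
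\[
\alpha\sum_{\zeta'\in\mu_p}\Phi(g)|_{X=\zeta\zeta'-1}=p\,\Phi(g\delta)|_{X=\zeta^p-1}.
\]
So if $J$ has a zero, then it vanishes at $0$, or at all $\zeta-1$ with $\zeta$ of order $p$.

Put $\phi_0(g)=\Phi(g)|_{X=0}$. In both cases $\alpha\phi_0(g)=p\phi_0(g\delta)$. Since $\phi_0$ is invariant under $\bn(\Z_p)$, it is then invariant under $\bn(\Q_p)$. In the notation of \S\ref{subsec:interp}, let $\pi$ be the smooth representation of $\GL_2(\Q_p)$ generated by $\mathbf f$. It is irreducible and infinite-dimensional. The map $\mathbf f'\otimes P\mapsto(g\mapsto\mathbf f'(g)(P|g_p^{-1}))$ embeds the irreducible representation $\pi\otimes V$ into the functions on $\cX$, and sends $\mathbf f\otimes1$ to $\phi_0$. So $\mathbf f$ is fixed by $\bn(\Q_p)$ and by an open subgroup, hence by $\mathrm{SL}_2(\Q_p)$. This is impossible.
\end{proof}

\begin{lem}\label{lem:regular}
For $j\ge0$ and $x\in\fn^j\cM$, we have $|\phi(x)|\le r^{j-3D}\|\phi\|$.
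\end{lem}

\begin{proof}
Put $\mu(\bi)=r^{-|\bi|}\max_{x\in\mathcal B}|\phi(b^\bi x)|$. It does not depend on $i_0$. Since $b_1,b_2,b_3\in\fm^2$, Lemma \ref{lem:action} gives $\mu(\bi)\le r^{i_1+i_2+i_3}\|\Phi\|_r$. So the maximum $\mu^*>0$ of $\mu$ is attained, and at only finitely many $(i_1,i_2,i_3)$. By (\ref{eq:lazard}) for $H^-$,
\begin{equation}\label{eq:mustar}
|\phi(x)|\le r^j\mu^*\qquad(x\in\fn^j\cM).
\end{equation}
Choose $\bi$ with $i_0=0$, $\mu(\bi)=\mu^*$ and $|\bi|$ maximal, and choose $x\in\mathcal B$ attaining $\mu(\bi)$. As $\mu^*\le r^{-|\bi|}\|\phi\|$, it suffices to show that $i_a<D$ for $a=1,2,3$.

Suppose that $i_a\ge D$. Let $t_0$ be minimal with $c_{a,t_0}\ne0$. Let $\mathbf e_0,\dots,\mathbf e_3$ be the standard basis of $\Z^4$, and put $\beta=b^{\bi-t_0\mathbf e_a}$ and $j=|\bi|-t_0+D$. Then
\[
\beta P_a\equiv\sum_{t\ge t_0}c_{a,t}\,b^{\bi+(D-t)\mathbf e_0+(t-t_0)\mathbf e_a}\pmod{\fn^{j+1}}.
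\]
Apply this to $x$ and evaluate $\phi$. The term $t=t_0$ has absolute value $r^j\mu^*$. The other terms are smaller by the maximality of $|\bi|$, and the error is smaller by (\ref{eq:mustar}). So $|\phi(\beta P_ax)|=r^j\mu^*$. But (\ref{eq:relation}) and (\ref{eq:mustar}) give
\[
|\phi(\beta P_ax)|\le\max\{r^{j+1},\ |\varpi|r^{j-D}\}\,\mu^*<r^j\mu^*,
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nonvanishing}}
(1) By Lemma \ref{lem:regular}, $|\phi(gx)-\phi(g)|\le r^{s+2}\|\phi\|$ for $x\in H'$. We have $\phi(gu)=\xi^{-1}\phi(g)$, and $\bn(1)^i\in u^iH'$ because $H'$ is normal in $H^-$. So $\partial^{s+1}\phi$ is within $r^{s+2}\|\phi\|$ of $(\xi^{-1}-1)^{s+1}\phi$. Its norm is therefore $r^{s+1}\|\phi\|$, which is positive by Lemma \ref{lem:nonzero}.

Proposition \ref{prop:osc} with $\psi=\eta|_\Delta$ now shows that $S_n\phi\ne0$. This function transforms by a character under $\Delta\cG_n$, so $S_n\phi(\gamma^i)\neq0$ for some $0\le i<p^\nu$. By (\ref{eq:branch}),
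\[
\alpha^n\Theta_\Phi(\chi)=\sum_{0\le i<p^\nu}\chi_0(\gamma)^i\cdot\eta(\gamma)^iS_n\phi(\gamma^i),\qquad\eta(\gamma)^iS_n\phi(\gamma^i)\in E'.
\]
The group $\mathrm{Gal}(E(\mu_{p^\infty})/E)$ has index at most $e_E$ in $\Z_p^\times$, so it contains $1+p^l\Z_p$ by (\ref{eq:order}). Hence $\chi_0(\gamma)$ has degree $p^\nu$ over $E'$, and the sum is not zero.

(2) The form $f$ has a $p$-stabilization of slope at most $(k-1)/2$, which has an overconvergent lift $\Phi$ by the control theorem. Fix an anticyclotomic Hecke character $\chi_1$ of type $(1,-1)$ and $p$-power conductor, independently of $f$. Let $E$ be generated over $\Q_p$ by the Hecke eigenvalues of $f$, by $\alpha$, and by the values of $\widehat\chi_1$ and of all characters of $\Delta$. Since $\dim S_k(\Gamma_0(Np))=O(k)$, we have $e_E=O(k)$.

Write $\widehat\chi=\widehat\chi_1^{\,m}\psi\chi_0$, with $\psi$ a character of $\Delta$ and $\chi_0$ a finite order character of $\Gamma$. Once $c$ exceeds a constant, $\chi_0$ has order $p^{c+d_0}$. After enlarging $C$, part (1) with $\eta=\widehat\chi_1^{\,m}\psi$ gives $\Theta_\Phi(\widehat\chi)\neq0$. We conclude by Theorem \ref{thm:main}(4). \qed

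\section{Remaining questions}\label{sec:questions}
\subsection{The constants}
Our constants come from Theorem \ref{thm:cv}, and we have no bound for them in terms of $N$, $K$ and $p$. The threshold $Ck$ in Theorem \ref{thm:nonvanishing}(2) comes from the trivial bound on the ramification of the Hecke field. We do not know whether it can be made independent of $k$.

\subsection{The limit polygon}
The function $M_\Phi$ and the numbers $A_y$ do not involve $K$. Up to scaling $\Phi$, are they determined by $\alpha$ and the Galois representation at $p$? Is the period in Theorem \ref{thm:newton} bounded independently of $\Phi$?

\subsection{Infinite slope}
By (\ref{eq:Upnorm}), every $\sD$-valued $U_p$-eigenform has finite slope. Newforms which are supercuspidal at $p$ are therefore not covered by this construction.

\end{document}
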